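\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\KL}{D_{\mathrm{KL}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\argmax}{arg\,max}
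\title{A Simple Proof of the Optimal Upper Bound\\ for Private Cut Release}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liu and Meng recently showed that all cuts of a weighted $n$-vertex graph
can be released under $(\eps,\delta)$-edge differential privacy, in
polynomial time, with relative error $\gamma$ and additive error
$O((n\log n)/(\eps\gamma))$, when the parameters are at least inverse
polynomial. We give a simpler proof of this theorem. On each degree layer,
our algorithm runs unconstrained multiplicative weights and returns the
average iterate. Each update is the product of two correlated Gaussian
vectors along the edges, and one trace identity bounds both the error of
the iterate and the second moment of the update. No confidence sets,
entropy projections, or validation of updates are needed. For arbitrary
parameters and failure probability $\beta$, the additive error is
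$O\bigl(\frac n{\eps\gamma}\log\frac n\delta+\frac1\eps\log\frac1\beta\bigr)$.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The edges of a network are often confidential even when its members are
known. One way to make such a network available for study is to publish a
synthetic graph that has nearly the same cut values and is differentially
private~\cite{DMNS06} with respect to the edges. Any cut-based algorithm
can then be run on the published graph.

Formally, the input is a vector $w\ge0$ of weights on the pairs of a
public set $V=[n]$, and $w,w'$ are adjacent when $\norm{w-w'}_1\le1$.
Nothing is assumed about the size or the support of $w$. Let $w(S)$ be
the weight of the pairs with exactly one endpoint in $S$. The task is to
compute, privately and in polynomial time, weights $h\ge0$ such that
\begin{equation}\label{eq:goal}
 |h(S)-w(S)|\le\gamma w(S)+B\qquad\text{for all }S\subseteq V.
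\end{equation}

For $\gamma=0$, the best worst-case value of $B$ is $n^{3/2}$ up to
logarithmic factors~\cite{EKKL20,LUZ24}. Table~\ref{tab:prior} lists the
progress for $\gamma>0$. Aamand et al.~\cite{Aamand25} and Fan et
al.~\cite{Fan26} lowered the exponent by private expander decompositions,
and Eli\'a\v{s} et al.~\cite{Elias26} reached a nearly linear bound. Liu
and Meng~\cite{LM26} then obtained $B=O((n\log n)/(\eps\gamma))$, together
with a matching lower bound. Our purpose is to reach their upper bound
with a simpler algorithm and a much shorter analysis.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Result & Inputs & Additive error $B$\\
\midrule
\cite{Aamand25} & weighted & $n^{5/4+o(1)}$\\
\cite{Fan26} & unweighted & $n^{13/12+o(1)}$\\
\cite{Elias26} & weighted & $O(n\log^7n)$\\
\cite{LM26}, reproved in Theorem~\ref{thm:main} & weighted & $O(n\log n)$\\
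\midrule
Lower bound~\cite{LM26} & weighted & $\Omega(n\log n)$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time cut release for constant $\gamma,\eps$ and
$\delta=n^{-10}$.}\label{tab:prior}
\end{table}

\subsection{Our results}

\begin{theorem}[Weighted cut release]\label{thm:main}
Let $n\ge2$, $0<\gamma\le1/4$, $0<\eps\le1$, and $0<\delta,\beta<1/10$.
Some $(\eps,\delta)$-differentially private algorithm maps every $w\ge0$
to a graph $h\ge0$ that, with probability at least $1-\beta$,
satisfies~\eqref{eq:goal} with
\begin{equation}\label{eq:main}
 B=O\Bigl(\frac n{\eps\gamma}\log\frac n\delta+\frac1\eps\log\frac1\beta\Bigr).
\end{equation}
On rational inputs it takes time polynomial in $n$, $1/\gamma$,
$\log(1/(\eps\delta\beta))$, and the encoding length of $w$.
\end{theorem}

If $\gamma,\eps,\delta,\beta\ge n^{-c}$, then~\eqref{eq:main} is
$O((n\log n)/(\eps\gamma))$ with a constant depending only on $c$, and the
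time is polynomial in $n$ and the encoding length. This is the main
theorem of Liu and Meng~\cite[Theorem~1.1]{LM26}. Outside that range,
\eqref{eq:main} is slightly sharper than their general bound, which has
$\gamma,\eps,\beta$ inside the leading logarithm and a further term with a
squared logarithm. We do not revisit their lower bound.

\subsection{Technical overview}

\paragraph{Multiplicative weights with two Gaussian vectors.}
We maintain a public approximation $h$ to a private graph $f$, as in
private multiplicative weights~\cite{HR10}. Its accuracy is certified by
an inequality between Laplacians, $\pm L_{h-f}\preceq L_T+\diag(\nu)$.
Here the graph $T$ is the permitted relative error and $\norm\nu_1$ is the
additive error. In its strict form, this inequality says exactly that
\[
 \begin{pmatrix}M&-L_{h-f}\\-L_{h-f}&M\end{pmatrix},
 \qquad M=L_T+\diag(\nu),
\]
is the inverse covariance of a Gaussian pair $(x,y)$. A log-determinant
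program chooses $\nu$ so that all variances are at most one, which makes
the law of $(x,y)$ stable under changes of the input. We publish a sample
and move each $h_{uv}$ against $(x_u-x_v)(y_u-y_v)$.

If $X$ is the covariance of $x$, the expected first-order gain in relative
entropy is proportional to $\ip M{X-M^{-1}}$, an inner product of positive
semidefinite matrices. This quantity pays for $\norm\nu_1$ and for the
second-order loss, up to about $\sum_u1/\deg_T(u)$
(Lemma~\ref{lem:oracle}). Telescoping then bounds the expected error of
the average iterate.

\paragraph{Degree layers.}
As in~\cite{LM26}, we cap the weights at
$\lambda=\Theta(\log(n/\delta)/(\eps\gamma))$ and group the vertices by
degree. The layer with degrees near $4^j\lambda/\gamma$ is scaled down by
$2^j\lambda$ and receives $4^jN$ steps, where
$N=\Theta(\gamma^{-2}\log(n/\delta))$. The powers of two cancel in the
privacy cost, and every vertex contributes $O(\lambda)$ to the error.

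\paragraph{One test at the end.}
A run succeeds with probability at least $1/2$ on every input. We
therefore repeat it until its output passes a randomized test.
Conditioning on acceptance costs only a constant factor in $\eps$ and
$\delta$.

\subsection{Comparison with Liu and Meng}

We keep the outline of~\cite{LM26}. The degree layers, their square-root
scaling, the harmonic error term, and the geometric discounting of higher
layers are all ideas of that paper. The treatment of heavy edges comes
from~\cite{Elias26,LM26}, and our proof of Lemma~\ref{lem:stable}
follows~\cite[Lemma~4.3]{LM26}. Mirror descent driven by Gaussian samples
from a log-determinant program is due to Eli\'a\v{s}, Kapralov, Kulkarni,
and Lee~\cite{EKKL20}, who applied it to the bilinear cut-norm
relaxation~\cite{AN06} to get purely additive error. The final test is a
form of the private selection of Liu and Talwar~\cite{LT19}. We prove what
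we use of each of these.

The new step is to put $L_T$ on the diagonal blocks of the bilinear
program and to analyze it by Lemma~\ref{lem:oracle}. The oracle bound
of~\cite{LM26} treats one sign at a time, contains the degree discrepancy
between $h$ and the input, and requires $h$ to be bounded. For this reason
their algorithm releases noisy degrees, builds confidence sets,
initializes by linear programming, and projects in relative entropy. Our
bound asks nothing of $h$ except nonnegativity, so these four steps
disappear.

Their algorithm also validates every update, which calls for an
anticoncentration estimate, a joint R\'enyi analysis of Gaussian and
Laplace noise, and an exponential mechanism in each layer. Averaging and
the final test replace all three. Finally, we peel with fixed noisy
thresholds in place of AboveThreshold (cf.~\cite{DLL23,LM26}), and no
layer uses the output of another.

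\paragraph{Organization.}
After the notation of Section~\ref{sec:preliminaries}, we describe the
algorithm in Section~\ref{sec:algorithm} and prove Theorem~\ref{thm:main}
in Section~\ref{sec:analysis}. Bit complexity is treated in
Appendix~\ref{sec:implementation}.

\section{Preliminaries}\label{sec:preliminaries}
Logarithms without a subscript are natural. Inequalities and squares of
vectors are coordinatewise. For symmetric matrices, $\ip AB=\tr(AB)$, and
$\pm A\preceq B$ means $-B\preceq A\preceq B$.

\paragraph{Graphs and cuts.}
An edge vector $f$ assigns a real number to each pair of vertices. Its
degrees are $\deg_f(u)=\sum_vf_{uv}$, and its Laplacian is
$L_f=\sum_{uv}f_{uv}(\one_u-\one_v)(\one_u-\one_v)^\top$. We write $f[W]$
for the restriction to pairs inside $W$, and pad vectors and matrices with
zeros as needed. For an edge vector $T\ge0$ on a vertex set $W$, put
\[
 \kappa(T)\coloneqq\sum_{u\in W}\frac1{\max\{1,\deg_T(u)\}}.
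\]
We measure accuracy by the semidefinite program
\[
 \err_w(h)\coloneqq\min\bigl\{\norm\nu_1:\nu\in\R^V_{\ge0},\
 \pm L_{h-w}\preceq\gamma L_w+\diag(\nu)\bigr\}.
\]
Evaluating the constraint at the indicator vector of $S$ shows
that~\eqref{eq:goal} holds with $B=\err_w(h)$. Every $f$ satisfies
$\pm L_f\preceq2\diag(\deg_{|f|})$, and the right side has trace
$4\norm f_1$. Since $4(1+\gamma)\le5$, it follows that
\begin{equation}\label{eq:lipschitz}
 |\err_w(h)-\err_{w'}(h')|\le5\norm{w-w'}_1+4\norm{h-h'}_1.
\end{equation}

\paragraph{Differential privacy.}
A mechanism with output laws $P_w$ is $(\eps,\delta)$-differentially
private (DP) if $P_w(\cA)\le e^\eps P_{w'}(\cA)+\delta$ for all adjacent
$w,w'$ and all events $\cA$. Integrating over level sets extends this
inequality to expectations of $[0,1]$-valued functions. Postprocessing
preserves privacy, and both parameters add under adaptive composition.
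The law $\Lap(1/\eps)$ has density $\frac\eps2e^{-\eps|x|}$, and adding it
independently to each coordinate of an $\ell_1$ contraction of $w$ is
$(\eps,0)$-DP~\cite{DR14}.

We use two standard facts~\cite{Mironov17} about the R\'enyi divergence
$D_\alpha(P\Vert P')=\frac1{\alpha-1}\log\int(dP/dP')^\alpha\,dP'$, where
$\alpha>1$. First, if the $t$th message of a transcript has divergence at
most $\rho_t$ given any common history, then the transcript has divergence
at most $\sum_t\rho_t$. Second, divergence at most $\rho$ for all adjacent
inputs implies $(\rho+\log(1/\delta)/(\alpha-1),\delta)$-DP for every
$\delta\in(0,1)$.

\paragraph{Relative entropy.}
For $f\ge0$ and $h>0$, our potential is
$\KL(f\Vert h)=\sum_e[f_e\log(f_e/h_e)-f_e+h_e]\ge0$, where $0\log0=0$.

\section{The algorithm}\label{sec:algorithm}
A \emph{run} of the algorithm splits the input into layers
(Section~\ref{sec:decomposition}) and releases each of them
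(Section~\ref{sec:layer}). The parameters are
\begin{equation}\label{eq:parameters}
\begin{gathered}
 a\coloneqq\frac\gamma3,\qquad \eps_0\coloneqq\frac\eps{10},\qquad
 \delta_0\coloneqq\frac\delta{12},\qquad
 \ell\coloneqq\Bigl\lceil\log_2\frac n{\delta_0}\Bigr\rceil,\qquad
 J\coloneqq\lceil\log_4n\rceil,\\
 \lambda\coloneqq\frac{64\ell}{a\eps_0},\qquad
 N\coloneqq\Bigl\lceil\frac\ell{a^2}\Bigr\rceil,\qquad
 \tau\coloneqq\frac a{144},\qquad B_0\coloneqq15000\,n\lambda.
\end{gathered}
\end{equation}

\subsection{Degree decomposition}\label{sec:decomposition}
All variables named $\xi$ are independent with law $\Lap(1/\eps_0)$. Let
$b_e=\min\{w_e,\lambda\}$. We publish the following estimate of the weight
above the cap:
\[
 Y_e\coloneqq(w_e-b_e+\xi_e-a\lambda/2)_+.
\]

We also publish sets $V=V_0\supseteq V_1\supseteq\dots\supseteq V_J$. To
obtain $V_j$, give each $u\in V_{j-1}$ the threshold
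$\theta_{j,u}\coloneqq4^j(\lambda/a+\xi_{j,u})$. Starting from $V_{j-1}$,
keep deleting a vertex whose degree in $b$ among the remaining vertices is
below its threshold, until there is none. The result $V_j$ does not depend
on the order of deletions: it is the largest $U\subseteq V_{j-1}$ with
$\deg_{b[U]}(u)\ge\theta_{j,u}$ for all $u\in U$, because no vertex of
such a set can be deleted.

The \emph{level} of a vertex is $k(u)=\max\{j:u\in V_j\}$, and that of a
pair is $k(uv)=\min\{k(u),k(v)\}$. For $0\le j\le J$, layer $j$ consists
of two private graphs on $V_j$, the target $f_j$ and the slack $T_j$:
\[
 f_{j,e}\coloneqq\begin{cases}b_e/(2^j\lambda),&k(e)=j,\\0,&k(e)>j,\end{cases}
 \qquad\qquad T_{j,e}\coloneqq\frac{a\,b_e}{2^{k(e)}\lambda}.
\]
Directly from these definitions,
\begin{equation}\label{eq:layers}
 0\le f_j\le1,\qquad af_j\le T_j\le1,\qquad
 \lambda\sum_j2^jf_j=b,\qquad \lambda\sum_j2^jT_j\le2ab.
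\end{equation}

\begin{lemma}[Degree decomposition]\label{lem:decomposition}
Publishing $Y,V_1,\dots,V_J$ is $(2\eps_0,0)$-DP. With probability at
least $3/4$,
\begin{equation}\label{eq:good}
 |Y-(w-b)|\le aw,\qquad
 \sum_j2^{-j}\norm{f_j}_1\le\frac{6n}a,\qquad
 \sum_j2^j\kappa(T_j)\le4n.
\end{equation}
\end{lemma}
\begin{proof}
Both $w-b$ and $b$ are $\ell_1$ contractions of $w$. In particular, $Y$ is
$(\eps_0,0)$-DP. Fix adjacent inputs, the set $V_{j-1}$, and a possible
value $U$ of $V_j$. Put $d_u=\sum_v|b_{uv}-b'_{uv}|$, so that
$\sum_ud_u\le2$. Given thresholds that produce $U$ from $b$, lower them by
$d_u$ on $U$ and raise them by $d_u$ elsewhere. The new thresholds produce
$U$ from $b'$, since the same deletions remain legal and no vertex of $U$
can be deleted. This fixed translation changes the density of the
thresholds by a factor of at most $\exp(2\eps_04^{-j})$. The exponents sum
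over $j\ge1$ to less than $\eps_0$, which proves privacy.

There are at most $2n^2$ variables $\xi$, and
$\Pr[|\xi|>a\lambda/2]=e^{-32\ell}\le n^{-32}$. Hence, with probability at
least $3/4$, all of them satisfy $|\xi|\le a\lambda/2$; assume this. If
$w_e\le\lambda$, then $Y_e=0=w_e-b_e$. Otherwise $Y_e$ is within
$a\lambda\le aw_e$ of $w_e-b_e$. This is the first bound. Moreover,
\[
 \tfrac12\cdot4^j\lambda/a\le\theta_{j,u}\le\tfrac32\cdot4^j\lambda/a.
\]

Charge the weight $b_e$ of a pair of level $j<J$ to the endpoint deleted
first in the construction of $V_{j+1}$, and that of a pair of level $J$ to
either endpoint. A vertex $u$ of level $j$ is charged at most
$6\cdot4^j\lambda/a$: the charge is at most $\theta_{j+1,u}$ if $j<J$, and
at most $n\lambda\le4^J\lambda$ if $j=J$. The total charge at level $j$ is
$2^j\lambda\norm{f_j}_1$, so the second bound follows.

If $k=k(u)\ge1$, then $\deg_{b[V_k]}(u)\ge4^k\lambda/(2a)$, and every pair
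joining $u$ to $V_k$ has level $k$. Thus
$\max\{1,\deg_{T_j}(u)\}\ge2^{k-1}$ for all $j\le k$, and this is also
true when $k=0$. So $u$ contributes at most $\sum_{j\le k}2^{j+1-k}\le4$
to the third sum.
\end{proof}

\subsection{Releasing a degree layer}\label{sec:layer}
For edge vectors $E$ and $T\ge0$ on a set $W$, define the following
matrices of order $2|W|$:
\begin{equation}\label{eq:oracle}
 Q\coloneqq\begin{pmatrix}L_T&-L_E\\-L_E&L_T\end{pmatrix},\qquad
 \Sigma(E,T)\coloneqq\argmax_{\Sigma\succ0,\ \Sigma_{ii}\le1}
 \bigl\{\log\det\Sigma-\ip Q\Sigma\bigr\}.
\end{equation}
The domain is bounded and convex, and the objective is strictly concave
and tends to $-\infty$ near singular matrices. Hence there is exactly one
maximizer. Algorithm~\ref{alg:layer} uses it as a covariance.

\begin{algorithm}[ht]
\caption{\textsc{Layer}$(W,f,T,R)$}\label{alg:layer}
\begin{algorithmic}[1]
\Require Public $W\subseteq V$ and number of steps $R$; private graphs $f,T$ on $W$
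\State $h_{1,e}\gets1/n$ for every pair $e$ in $W$
\For{$t=1,\dots,R$}
 \State Draw $(x,y)\in\R^W\times\R^W$ from $\cN\bigl(0,\Sigma(h_t-f,T)\bigr)$
 \State $g_{uv}\gets(x_u-x_v)(y_u-y_v)$ for every pair $uv$
 \State $h_{t+1,e}\gets h_{t,e}\,(1-\tau g_e+\tau^2g_e^2)$ for every pair $e$
 \Comment{the factor is at least $3/4$}
\EndFor
\State \Return $\bar h=\frac1R\sum_{t=1}^Rh_t$
\end{algorithmic}
\end{algorithm}

A run computes $\bar h_j=\textsc{Layer}(V_j,f_j,T_j,4^jN)$ for
$0\le j\le J$, with $\bar h_j=0$ if $V_j$ is empty, and proposes
$h=Y+\lambda\sum_j2^j\bar h_j$. The proposal is accepted with probability
\begin{equation}\label{eq:accept}
 A_w(h)\coloneqq\exp\Bigl(-\frac{\eps_0}5\bigl(\err_w(h)-B_0\bigr)_+\Bigr).
\end{equation}
The full mechanism makes independent runs, each with a fresh
decomposition, and outputs only the first accepted proposal.

\section{Analysis}\label{sec:analysis}
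We first study the program~\eqref{eq:oracle}. Its two properties give the
accuracy of a layer and the privacy of a run, from which
Theorem~\ref{thm:main} follows.

\subsection{The log-determinant oracle}
Exchanging the two copies of $W$ preserves~\eqref{eq:oracle}, and so it
preserves $\Sigma=\Sigma(E,T)$. The KKT conditions say that
$\Sigma^{-1}-Q$ is diagonal, nonnegative, and zero wherever
$\Sigma_{ii}<1$. Therefore
\begin{equation}\label{eq:kkt}
 \Sigma=\begin{pmatrix}X&C\\C&X\end{pmatrix},\qquad
 \Sigma^{-1}=\begin{pmatrix}M&-L_E\\-L_E&M\end{pmatrix},\qquad
 M=L_T+\diag(\nu),
\end{equation}
where $\nu\ge0$, and $X_{uu}=1$ whenever $\nu_u>0$. Testing
$\Sigma^{-1}\succ0$ on vectors $(\phi,\pm\phi)$ gives
\begin{equation}\label{eq:certificate}
 \pm L_E\preceq M.
\end{equation}

\begin{lemma}[Oracle accuracy]\label{lem:oracle}
Let $0\le T\le1$ and $\kappa=\kappa(T)$. Draw $(x,y)\sim\cN(0,\Sigma)$,
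and put $g_{uv}=(x_u-x_v)(y_u-y_v)$ and $F=\E\ip Eg$. Then, for every edge
vector $p\ge0$ with $L_p\preceq M$,
\[
 \norm\nu_1\le2F+6\kappa,\qquad \E\ip p{g^2}\le24F+48\kappa.
\]
\end{lemma}

The proof bounds $X$ by a small diagonal matrix plus a positive
semidefinite matrix $Z$ for which $\ip MZ$ is essentially $F$.

\begin{proof}
The upper left block of $\Sigma^{-1}\Sigma=I$ reads $MX-L_EC=I$. Hence
\begin{equation}\label{eq:identity}
 F=\E\,x^\top L_Ey=\tr(L_EC)=\ip MX-|W|.
\end{equation}
By the Schur complement formula, $X=(M-L_EM^{-1}L_E)^{-1}\succeq M^{-1}$.
Let $K$ be the diagonal part of $M$, with entries $K_u=\deg_T(u)+\nu_u$.
Since $1\ge X_{uu}\ge(M^{-1})_{uu}\ge1/K_u$, we have
$K_u\ge\max\{1,\deg_T(u)\}$, and so $\sum_u1/K_u\le\kappa$. Define
\[
 Z\coloneqq X-2K^{-1}+K^{-1}MK^{-1}
 =(X-M^{-1})+(M^{-1}-K^{-1})M(M^{-1}-K^{-1}).
\]
The first expression shows that $X\preceq Z+2K^{-1}$, and the second that
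$Z\succeq0$. By~\eqref{eq:identity},
\begin{equation}\label{eq:MZ}
 \ip MZ=F-|W|+\sum_{u,v}\frac{M_{uv}^2}{K_uK_v}
 =F+\sum_{u}\sum_{v\ne u}\frac{T_{uv}^2}{K_uK_v}
 \le F+\sum_u\frac{\deg_T(u)}{K_u^2}\le F+\kappa,
\end{equation}
where we used $T_{uv}^2\le T_{uv}$ and $2/(K_uK_v)\le K_u^{-2}+K_v^{-2}$.

For a vector $\phi$, let $q=\phi^\top X\phi$ and $c=\phi^\top K^{-1}\phi$.
Multiply $q\le\phi^\top Z\phi+2c$ by $2q$ and use $4qc\le q^2+4c^2$ to get
\begin{equation}\label{eq:square}
 q^2\le2q\,\phi^\top Z\phi+4c^2.
\end{equation}
Take $\phi=\one_u$ with $\nu_u>0$, so that $q=1$, and sum with weights
$\nu_u$. As $\diag(\nu)\preceq M$ and $\nu_u\le K_u$,
\[
 \norm\nu_1\le2\ip{\diag(\nu)}Z+4\sum_u\frac{\nu_u}{K_u^2}
 \le2(F+\kappa)+4\kappa.
\]
Next take $\phi=\one_u-\one_v$. Then $q=q_{uv}\le4$ is the variance of
both $x_u-x_v$ and $y_u-y_v$, so $\E g_{uv}^2\le3q_{uv}^2$ by
Cauchy--Schwarz. Also $4c^2\le8(K_u^{-2}+K_v^{-2})$.
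Sum~\eqref{eq:square} with weights $p_{uv}$. Since $L_p\preceq M$, and in
particular $\deg_p(u)\le K_u$,
\[
 \frac13\E\ip p{g^2}\le8\ip{L_p}Z+8\sum_u\frac{\deg_p(u)}{K_u^2}
 \le8(F+\kappa)+8\kappa.\qedhere
\]
\end{proof}

\begin{lemma}[Oracle stability]\label{lem:stable}
Let $\Sigma=\Sigma(E,T)$, $\Sigma'=\Sigma(E',T')$, and
$\chi\ge8(\norm{E-E'}_1+\norm{T-T'}_1)$. The entries of $\Sigma'-\Sigma$
are at most $\chi$ in absolute value. If $\alpha\ge2$ and
$\alpha\chi\le1/4$, then
\[
 D_\alpha\bigl(\cN(0,\Sigma)\Vert\cN(0,\Sigma')\bigr)\le2\alpha\chi^2.
\]
\end{lemma}
\begin{proof}
Put $\Delta=\Sigma'-\Sigma$ and
$\Gamma=\Sigma^{-1/2}\Delta(\Sigma')^{-1/2}$. The rows of $\Sigma^{1/2}$
and $(\Sigma')^{1/2}$ have length at most one, so
$|\Delta_{ik}|\le\norm\Gamma_F$. Optimality gives
$\ip{\Sigma^{-1}-Q}\Delta\le0\le\ip{(\Sigma')^{-1}-Q'}\Delta$, and the
absolute values of the entries of $Q-Q'$ sum to at most $\chi$. Thus
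\[
 \norm\Gamma_F^2=\ip{\Sigma^{-1}-(\Sigma')^{-1}}\Delta
 \le\ip{Q-Q'}\Delta\le\chi\norm\Gamma_F.
\]
So $\norm\Gamma_F\le\chi$, which proves the first claim.

Let $1+\mu_i$ be the eigenvalues of $\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}$.
Then $\sum_i\mu_i^2/(1+\mu_i)=\norm\Gamma_F^2\le\chi^2\le1/64$. This
forces $\mu_i\le1$, whence $\sum_i\mu_i^2\le2\chi^2$ and
$|\alpha\mu_i|\le1/2$. Diagonalize the two covariances simultaneously and
integrate. Using $z-z^2\le\log(1+z)\le z$ for $|z|\le1/2$, we obtain
\[
 (\alpha-1)D_\alpha
 =\frac12\sum_i\bigl[\alpha\log(1+\mu_i)-\log(1+\alpha\mu_i)\bigr]
 \le\frac{\alpha^2}2\sum_i\mu_i^2\le2\alpha(\alpha-1)\chi^2.\qedhere
\]
\end{proof}

\subsection{Accuracy of a layer}

\begin{lemma}[Accuracy of a layer]\label{lem:layer}
Suppose that $0\le f\le1$ and $af\le T\le1$. The output $\bar h$ of
Algorithm~\ref{alg:layer} satisfies
$\pm L_{\bar h-f}\preceq L_T+\diag(\bar\nu)$ for a random vector
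$\bar\nu\ge0$ with
\[
 \E\norm{\bar\nu}_1\le10\kappa(T)+\frac{576}{aR}\bigl(\ell\norm f_1+n\bigr).
\]
\end{lemma}
\begin{proof}
Let $\nu_t$ be the vector in~\eqref{eq:kkt} at step $t$, and let
$\bar\nu=\frac1R\sum_t\nu_t$. The matrix inequality is the average
of~\eqref{eq:certificate} over the steps.

Put $\Phi_t=\KL(f\Vert h_t)$ and $\kappa=\kappa(T)$. For every real $z$ we
have $(1-z+z^2)(1+z+z^2)\ge1$, and hence $-\log(1-z+z^2)\le z+z^2$, a
device familiar from Catoni's estimator~\cite{Catoni12}. Taking
$z=\tau g_e$ gives
\[
 \Phi_{t+1}-\Phi_t\le-\tau\ip{h_t-f}g+\tau^2\ip{h_t+f}{g^2}.
\]
Condition on $h_t$, and set $E=h_t-f$ and $p=a(h_t+f)/3$.
By~\eqref{eq:certificate},
$3L_p=aL_E+2aL_f\preceq M+2L_T\preceq3M$. Lemma~\ref{lem:oracle} therefore
applies, and since $\tau=a/144$,
\[
 \E[\Phi_{t+1}\mid h_t]-\Phi_t
 \le-\tau F+\frac{3\tau^2}a(24F+48\kappa)
 =-\frac\tau4(2F-4\kappa)
 \le-\frac\tau4\bigl(\norm{\nu_t}_1-10\kappa\bigr).
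\]
Take expectations and sum over $t$. As $\Phi_{R+1}\ge0$, we get
$\E\norm{\bar\nu}_1\le10\kappa+4\Phi_1/(\tau R)$. Finally, $f\le1$ and
$h_1=1/n$ give $\Phi_1\le\norm f_1\log n+n\le\ell\norm f_1+n$.
\end{proof}

\subsection{Privacy of a run}

\begin{proposition}[Privacy of a run]\label{prop:privacy}
The proposal of a single run is $(4\eps_0,\delta_0)$-DP.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:decomposition}, it is enough to show that the Gaussian
samples are $(2\eps_0,\delta_0)$-DP for every fixed choice of
$V_1,\dots,V_J$. For adjacent inputs, put
\[
 s_j\coloneqq\sum_{e:\,k(e)\ge j}2^{j-k(e)}|b_e-b'_e|.
\]
Then $s_j\le1$ and $\sum_js_j^2\le\sum_js_j\le2$. Both $f_j$ and $T_j$
change by at most $s_j/(2^j\lambda)$ in $\ell_1$, whereas $h_t$ is
determined by the earlier samples. We apply Lemma~\ref{lem:stable} to each
step of layer $j$ with $\chi=16s_j/(2^j\lambda)$ and
$\alpha=2\ell/\eps_0$. This is allowed because
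$\alpha\chi\le16\alpha/\lambda=a/2\le1/4$. Since $N\le2\ell/a^2$, the
samples of all layers together have divergence at most
\[
 \sum_j4^jN\cdot2\alpha\Bigl(\frac{16s_j}{2^j\lambda}\Bigr)^2
 \le\frac{1024\,\alpha N}{\lambda^2}\le\eps_0.
\]
The conversion to differential privacy adds
$\log(1/\delta_0)/(\alpha-1)\le\eps_0$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that a run is accepted with probability at least $1/2$.
Condition on a decomposition satisfying~\eqref{eq:good}. Let $\bar\nu_j$
be the vector that Lemma~\ref{lem:layer} provides for layer $j$, and put
$\nu=\lambda\sum_j2^j\bar\nu_j$. By~\eqref{eq:layers}, the proposal
satisfies $h-w=Y-(w-b)+\lambda\sum_j2^j(\bar h_j-f_j)$, and so
\[
 \pm L_{h-w}\preceq aL_w+\lambda\sum_j2^jL_{T_j}+\diag(\nu)
 \preceq\gamma L_w+\diag(\nu).
\]
Thus $\err_w(h)\le\norm\nu_1$. By~\eqref{eq:good} and $N\ge\ell/a^2$,
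\[
 \frac{\E\norm\nu_1}\lambda
 \le10\sum_j2^j\kappa(T_j)
   +\frac{576}{aN}\sum_j2^{-j}\bigl(\ell\norm{f_j}_1+n\bigr)
 \le40n+576(6n+2n)<5000n.
\]
Markov's inequality gives $\err_w(h)\le B_0$ with conditional probability
at least $2/3$. Hence the acceptance probability $\pi_w$ is at least
$\frac34\cdot\frac23=\frac12$ for every input $w$.

Let $P_w$ be the law of a proposal and $m_w(\cA)=\int_{\cA}A_w\,dP_w$. The
output of the mechanism has law $m_w/\pi_w$. Whenever
$\err_w(h)>B_0+(5/\eps_0)\log(4/\beta)$, we have $A_w(h)\le\beta/4$, so the
output exceeds this error with probability at most $\beta/2$.
Substituting~\eqref{eq:parameters} gives~\eqref{eq:main}.

For adjacent inputs, \eqref{eq:lipschitz} gives
$A_w\le e^{\eps_0}A_{w'}$. Together with Proposition~\ref{prop:privacy},
this yields
\[
 m_w(\cA)\le e^{4\eps_0}\int_{\cA}A_w\,dP_{w'}+\delta_0
 \le e^{\eps/2}m_{w'}(\cA)+\delta_0.
\]
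Exchanging the inputs and taking $\cA$ to be the whole space, we find
$\pi_{w'}\le(e^{\eps/2}+2\delta_0)\pi_w$. Therefore
\[
 \frac{m_w(\cA)}{\pi_w}
 \le e^{\eps/2}(e^{\eps/2}+2\delta_0)\frac{m_{w'}(\cA)}{\pi_{w'}}+2\delta_0
 \le e^\eps\,\frac{m_{w'}(\cA)}{\pi_{w'}}+6\delta_0,
\]
and the mechanism is $(\eps,\delta/2)$-DP.

The expected number of runs is at most two, and each solves
$1+\sum_j4^jN=O(n\ell/\gamma^2)$ convex programs.
Appendix~\ref{sec:implementation} spends the unused halves of $\delta$ and
$\beta$ to obtain a worst-case polynomial bound on bit operations.
\end{proof}

\paragraph{AI Disclosure.}
This paper was written by an AI model. Its proofs have not been formally
verified.

\begin{thebibliography}{DMNS06}
\small
\bibitem[ACD$^+$25]{Aamand25}
A.~Aamand, J.~Y. Chen, M.~Dalirrooyfard, S.~Mitrovi\'c, Y.~Nevmyvaka,
S.~Silwal, and Y.~Xu. Breaking the $n^{1.5}$ additive error barrier for
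private and efficient graph sparsification via private expander
decomposition. In \emph{ICML}, 2025.
\bibitem[AN06]{AN06}
N.~Alon and A.~Naor. Approximating the cut-norm via Grothendieck's
inequality. \emph{SIAM J. Comput.}, 35(4), 2006.
\bibitem[Cat12]{Catoni12}
O.~Catoni. Challenging the empirical mean and empirical variance: a
deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 48(4),
2012.
\bibitem[DLL23]{DLL23}
L.~Dhulipala, G.~Z. Li, and Q.~C. Liu. Near-optimal differentially private
$k$-core decomposition. arXiv:2312.07706, 2023.
\bibitem[DMNS06]{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to
sensitivity in private data analysis. In \emph{TCC}, 2006.
\bibitem[DR14]{DR14}
C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy.
\emph{Found. Trends Theor. Comput. Sci.}, 9(3--4), 2014.
\bibitem[EKK$^+$26]{Elias26}
M.~Eli\'a\v{s}, G.~Kamath, J.~Kulkarni, G.~Z. Li, J.~Liu, S.~Mahabadi,
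P.~Peng, J.~Tarnawski, H.~Xu, and Z.~Zou. Polynomial-time differentially
private synthetic graph release with nearly-linear additive error.
arXiv:2611.06670, 2026.
\bibitem[EKKL20]{EKKL20}
M.~Eli\'a\v{s}, M.~Kapralov, J.~Kulkarni, and Y.~T. Lee. Differentially
private release of synthetic graphs. In \emph{SODA}, 2020.
\bibitem[FLP$^+$26]{Fan26}
C.~Fan, J.~Liu, P.~Peng, H.~Xu, and Z.~Zou. Private approximation of graph
spectra and cuts via spectral amplifiers. arXiv:2607.18846, 2026.
\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms
and Combinatorial Optimization}. Springer, 1988.
\bibitem[HR10]{HR10}
M.~Hardt and G.~N. Rothblum. A multiplicative weights mechanism for
privacy-preserving data analysis. In \emph{FOCS}, 2010.
\bibitem[LM26]{LM26}
C.~Liu and B.~Meng. Tight bounds for differentially private cut release.
arXiv:2611.19538, 2026.
\bibitem[LT19]{LT19}
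J.~Liu and K.~Talwar. Private selection from private candidates. In
\emph{STOC}, 2019.
\bibitem[LUZ24]{LUZ24}
J.~Liu, J.~Upadhyay, and Z.~Zou. Optimal bounds on private graph
approximation. In \emph{SODA}, 2024.
\bibitem[Mir17]{Mironov17}
I.~Mironov. R\'enyi differential privacy. In \emph{CSF}, 2017.
\end{thebibliography}

\appendix
\section{Implementation}\label{sec:implementation}
We simulate the exact mechanism to high precision and round its output
once. Decrease $\gamma,\eps,\delta,\beta$ to powers of two, so that all
parameters are rational. Let $\eta$ be a sufficiently small constant
multiple of $\min\{\delta,\beta\}$. Below, $\poly$ denotes a polynomial in
the quantities listed in Theorem~\ref{thm:main}.

\paragraph{Rounding the output.}
Replace each output weight $h_e$ by $n^{-2}\lfloor n^2h_e+U_e\rfloor$,
with independent $U_e$ uniform on $[0,1)$. This is postprocessing, keeps
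the weights nonnegative, and changes each cut by at most one. The
roundings of two graphs $h,\tilde h$ are within total variation distance
$n^2\norm{h-\tilde h}_1$, and the rounding of a rational graph can be
sampled to within distance $\eta$ in polynomial time.

It is therefore enough to compute a rational $\tilde h\ge0$, coupled with
the exact output $h$ so that $\norm{h-\tilde h}_1\le\eta/n^2$ except with
probability $O(\eta)$. The rounded outputs then have laws within $O(\eta)$
on every input. This adds $O(\eta)$ to the privacy parameter $\delta/2$
and to the failure probability $\beta/2$, which we can afford.

\paragraph{Solving the convex programs.}
The ellipsoid method minimizes an efficiently computable Lipschitz convex
function over a convex body with an efficient separation oracle. Its time
is polynomial in the dimension and in the logarithms of the Lipschitz
constant, the outer radius, the inverse inner radius, and the inverse
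accuracy~\cite{GLS88}. For $\err_w(h)$, we may restrict $\nu$ to
$[0,4\norm{h-w}_1+1]^V$, and the feasible set then contains a unit cube.

For~\eqref{eq:oracle}, taking the trace of $\Sigma^{-1}\Sigma$
in~\eqref{eq:kkt} gives $2\norm\nu_1=2|W|-\ip Q\Sigma$. Hence
$\Sigma\succeq I/\Lambda$, where $\Lambda=n+2\sum_{i,k}|Q_{ik}|$, and we
may add the constraint $\Sigma\succeq I/(2\Lambda)$. The resulting domain
contains the Frobenius ball of radius $1/4$ around $I/2$, and its members
satisfy $\Sigma\preceq2nI$. On this domain the objective is
$(2n)^{-2}$-strongly concave, and both the objective and the matrix square
root are $\Lambda^{O(1)}$-Lipschitz. So $\Sigma^{1/2}$ can be computed to
error $2^{-p}$ in time polynomial in $p$, $n$, and the encoding length
of~$Q$.

\paragraph{The coupling.}
Stop after $\lceil\log_2(1/\eta)\rceil$ runs, returning zero if none was
accepted. For the exact mechanism this event has probability at most
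$\eta$. Write each Gaussian sample as $\Sigma^{1/2}z$ with $z$ standard
normal. Except with probability $\eta$, all coordinates of all $z$ and all
$\eps_0\xi$ are at most $\poly$ in absolute value. We clamp the simulated
values to this range. There the inverse distribution functions are
$2^{\poly}$-Lipschitz and efficiently computable, so each variable can be
generated to error $2^{-p}$ from $p+\poly$ random bits.

The graph $Y$ is Lipschitz in the noise. The sets $V_j$ can differ from
the exact ones only if some $\theta_{j,u}$ lies within $4^j2^{-p}$ of one
of the at most $2^n$ numbers $\deg_{b[U]}(u)$. The thresholds have
densities bounded by one, so this has probability at most $2^{\poly-p}$.

Each update multiplies a weight by at most $\poly$. All exact and
simulated iterates, and hence all values of $\Lambda$, are thus at most
$2^{\poly}$. By the first claim of Lemma~\ref{lem:stable}, the map
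$(h_t,z)\mapsto h_{t+1}$ is $2^{\poly}$-Lipschitz on this range. If each
of the polynomially many steps is computed to error $2^{-p}$, with
nonnegative result, then every proposal has error at most $2^{\poly-p}$.
By~\eqref{eq:lipschitz} and~\eqref{eq:accept}, the acceptance decisions
can be coupled to agree except with probability $2^{\poly-p}$. None of
these polynomials depends on $p$, so a polynomial precision $p$ gives the
required coupling.
\end{document}
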